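\documentclass{article}
\usepackage[british]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\DX}{D^{(b)}_{zc}(X)}
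\newcommand{\RHom}{R\underline{Hom}}
\newcommand{\pH}{{}^p\CH}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\id}{\mathrm{id}}

\title{The Singular Support of Zariski-Constructible Sheaves\\ via Gysin Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Zhou's theorem on the singular support of Zariski-constructible sheaves on smooth rigid analytic varieties. It rests on a criterion, phrased with the six functors, for vanishing cycles to be zero. The duality and t-exactness theorems for vanishing cycles, the purity of the branch locus, and the algebraic computation of the singular support of tame sheaves are no longer needed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec_intro}

The singular support of a sheaf on a manifold was introduced by Masaki Kashiwara and Pierre Schapira (\cite{KS90}). For constructible sheaves on complex manifolds, it can be read off from the vanishing cycles of test functions. Its counterpart for \'etale sheaves on algebraic varieties is due to Alexander Beilinson (\cite{Bei16}), and was refined to a cycle by Takeshi Saito (\cite{Sai17}). In rigid geometry, building on the six functors of Bhargav Bhatt and David Hansen (\cite{BH22}), Tong Zhou constructed vanishing cycles (\cite{Zho25a}) and used them to define a singular support (\cite{Zho25b}; see Definition \ref{def_SS}). Jiawei Yang has since shown that it has an isotropic upper bound on affinoids (\cite{Yan26}).\\

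In this work, we reprove the main theorem of \cite{Zho25b}. Fix a complete, algebraically closed, non-trivially valued non-archimedean field $K$ of characteristic $0$, and a finite field $\Lambda$ whose characteristic differs from the residue characteristic of $K$.

\begin{theorem}[{\cite[Theorem 1.2]{Zho25b}}]\label{thm_main}
For $X$ a smooth rigid analytic variety and $\CF\in\DX$, the following hold.\\
(1) $SS(\CF)\subseteq T^*X$ is closed and conical, and its image in $X$ is $\supp(\CF)$.\\
(2) For $h:Y\to X$ smooth, $h^\circ SS(\CF)\subseteq SS(h^*\CF)$, with equality for $h$ \'etale. For $g:X\to Z$ proper and $Z$ smooth, $SS(g_*\CF)\subseteq g_\circ SS(\CF)$, with equality for $g$ a closed immersion.\\
(3) For $\CX$ a smooth $K$-scheme of finite type and $\CG\in D^b_c(\CX)$, we have $SS(\CG)^{an}\subseteq SS(\CG^{an})$.\\
(4) $SS(\DD\CF)=SS(\CF)$.\\
(5) When the irreducible perverse constituents $\CF_\alpha$ of $\CF$ are finite in number, $SS(\CF)=\bigcup_\alpha SS(\CF_\alpha)$.\\
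(6) $SS(\CF)=T^*_XX$ exactly when $\CF$ is a non-zero local system.\\
(7) For $H=H_1\cup\dots\cup H_r$ a simple normal crossings divisor with complement $j:X-H\hookrightarrow X$, and $\CL$ a non-zero local system on $X-H$,
\[SS(j_{!*}\CL)\subseteq SS(j_!\CL)=SS(j_*\CL)=\bigcup_{I\subseteq\{1,\dots,r\}}T^*_{H_I}X,\qquad H_I:=\bigcap_{a\in I}H_a,\quad H_\varnothing:=X.\]
\end{theorem}

The singular support only records \emph{whether} the vanishing cycles $\phi_f(\CF)$ are zero, and this is much easier to control than $\phi_f(\CF)$ itself. After listing our inputs in \S\ref{sec_van}, we show in \S\ref{sec_crit} that $\phi_f(\CF)=0$ if and only if the Gysin map along $\{f=0\}$ is an isomorphism and the twists of $\CF$ by non-trivial irreducible Kummer sheaves extend cleanly across $\{f=0\}$. These conditions are self-dual, and a count of Euler characteristics shows that they pass to perverse subquotients. We also show that if $\CF$ is a local system off a smooth hypersurface, then a single function detects whether it is one across the hypersurface. In \S\ref{sec_SS}, we deduce the theorem.

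\begin{remark}
(1) The proof in \cite{Zho25b} is the only earlier one we know. It obtains (4) and (5) from the duality and perverse t-exactness of vanishing cycles, which form the main theorem of \cite{Zho25a}. For (6), it uses (5), the classification of irreducible perverse sheaves, and the purity of the branch locus. For (7), it uses (3), Saito's computation for tame sheaves, and an infinite resolution by Kummer coverings. Here, Proposition \ref{prop_key} replaces the main theorem of \cite{Zho25a}, the proof of (6) involves no perverse sheaves and treats all codimensions at once, and (7) comes down to the Euler characteristic of an affine hyperplane. No result proved in \cite{Zho25b} is quoted. For the formal parts (1) and (2), our arguments are Zhou's, and so is the idea of applying Abhyankar's Lemma in (6) and (7).\\
(2) For (3), we quote more from the algebraic theory than \cite[Lemma 8.10]{Zho25b} does, namely the Milnor formula. The argument there passes from the Zariski density of a set of classical covectors to its analytic density. This is not automatic (consider $\mathbf Z\subseteq\AAA^1$), and the Milnor formula supplies the step.\\
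(3) The ideas of \S\ref{sec_crit} have precedents. Studying nearby cycles through twists by local systems on $\Gm$ goes back to \cite[4.4]{BBD82} and \cite{Bei87}. Local acyclicity is related to Gysin maps in \cite[\S8]{Sai17}, \cite{LZ19} and \cite[Lemma 2.5]{RS21}, and its invariance under duality on schemes is a theorem of Ofer Gabber (see \cite{LZ19}). In rigid geometry, Gysin maps are used for compatibility with duality in \cite{Yan26}. Lemma \ref{lem_crit}.2 is a variant of G\'erard Laumon's theorem in \cite{Lau81}.
\end{remark}

\section*{Conventions}

Rigid analytic varieties are adic spaces locally topologically of finite type over $K$, and classical points are $K$-points. An \'etale map is a local isomorphism at each classical point, so stalks at such points can be computed on open neighbourhoods. Sheaves are \'etale sheaves of $\Lambda$-modules, functors are derived, and cones and colimits are taken in derived $\infty$-categories. We fix a topological generator $\sigma$ of $\mu:=\varprojlim\mu_n(K)$ and omit Tate twists.\\

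$\DX$ consists of the locally bounded complexes with Zariski-constructible cohomology. From \cite{BH22} we use its stability under $\otimes$, $\RHom$, both pullbacks, proper pushforward and $\DD$, as well as biduality and the perverse t-structure, for which analytification is t-exact. The support of $\CF\in\DX$ is Zariski-closed, and is the closure of the set of classical points with non-zero stalk.\\

As in \cite{Zho25b}, a ``local system'' is an object of $\DX$ with locally constant cohomology sheaves. In (6) and (7), ``non-zero'' means non-zero on each connected component, and $j_{!*}\CL$ is considered when $\CL$ lies in a single degree. ``Simple normal crossings'' has its usual meaning: each $H_I$ is empty or smooth of codimension $|I|$.

\section{Nearby and vanishing cycles}\label{sec_van}

In this section, we recall the definition of vanishing cycles and state the results that we quote.

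\begin{definition}[{\cite[\S2]{Zho25a}}]\label{def_van}
Write $k:\Gm\hookrightarrow\AAA^1$ for the inclusion and $e_n:\Gm\to\Gm$ for the $n$-th power map. Given $f:X\to\AAA^1$, let $i:X_0\to X$, $j:X^\times\to X$ and $j_n:X^\times(n)\to X$ be the base changes of $0\hookrightarrow\AAA^1$, $k$ and $ke_n$. The \underline{nearby} and \underline{vanishing cycles} of $\CF$ are
\[\psi_f(\CF):=\varinjlim_n i^*j_{n*}j_n^*\CF,\qquad \phi_f(\CF):=\cone(i^*\CF\to\psi_f(\CF)),\]
where the integers $n\geq1$ are ordered by divisibility.
\end{definition}

On $K$-schemes of finite type, the same formulae give the usual functors. A compatible choice of roots of $\lambda\in K^\times$ gives $\phi_{\lambda f}\cong\phi_f$. The base change and comparison theorems, applied for each $n$, show that $\psi$ and $\phi$ commute with smooth pullback, proper pushforward and analytification (\cite[\S2]{Zho25a}). In particular, $\phi_f$ kills local systems when $f$ is smooth. We use these formal properties without further mention.

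\begin{proposition}[finiteness and Artin vanishing, \cite{Zho25a}]\label{prop_input}
In the situation of Definition \ref{def_van}:\\
(1) $\phi_f$ sends $\DX$ to $D^{(b)}_{zc}(X_0)$;\\
(2) if a perverse sheaf $\CA$ on $X^\times$ extends to an object of $\DX$, then $j_!\CA$ and $j_*\CA$ are perverse.
\end{proposition}

\begin{proposition}[Abhyankar's Lemma, {\cite[3.2]{Lut93}, \cite[2.1]{LP19}}]\label{prop_abh}
Let $T=(T_1,\dots,T_d):X\to\AAA^d$ be smooth, $x$ a classical point with $T(x)=0$, and $\CL$ a local system in degree $0$ on $T^{-1}(\Gm^d)$. After shrinking $X$ around $x$, we have $\CL\cong T^*\CM^{an}$, where $\CM$ is a local system on the scheme $\Gm^d$ trivialised by the $N$-th power map for some $N$.\footnote{\cite{LP19} is written over $p$-adic fields. Over $K$, extend a covering that trivialises $\CL$ to a finite covering of $X$ by \cite[Theorem 1.6]{Han20}, and apply \cite[XIII, \S5]{SGA1} to the strictly henselian regular ring $\mathcal O_{X,x}$.}
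\end{proposition}

The remaining inputs concern schemes. The last of them is needed only for Theorem \ref{thm_main}.3.

\begin{proposition}\label{prop_alg}
Let $\CX$ be a smooth $K$-scheme of finite type, and $\CG\in D^b_c(\CX)$.\\
(1) (\cite[Th.\ finitude, 2.16]{SGA4h}) For the projection $t:\CX\times\AAA^1\to\AAA^1$, we have $\phi_t(\CG\boxtimes\Lambda)=0$.\\
(2) (\cite[\S6]{Ver83}, \cite{Spr84}) If $\CX=\AAA^d$ and $\CG$ is equivariant for the $\Gm$-action $(\lambda,v)\mapsto\lambda^nv$, $n\geq1$, then $R\Gamma(\AAA^d,\CG)\to\CG_0$ is an isomorphism.\\
(3) (\cite{Lau81}, \cite{Ill81}) If $\CX$ is separated and $\CG$ is the extension by zero of a local system $\CM$ in degree $0$ on a connected open $V$, then $\chi(\CX,\CG)=\mathrm{rk}(\CM)\,\chi_c(V)$.\\
(4) (\cite[1.3]{Bei16}, \cite[5.9, 5.14]{Sai17}) $SS(\CG)$ is Lagrangian. If $\CG$ is perverse, $f$ is a function vanishing at $x\in\CX(K)$, and $df(x)$ is an isolated point of the intersection of $SS(\CG)$ with the graph of $df$, then $\phi_f(\CG)_x\neq0$.
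\end{proposition}

\section{A vanishing criterion}\label{sec_crit}

In this section, we study the condition $\phi_f(\CF)=0$. We fix $f:X\to\AAA^1$ and $\CF\in\DX$, and keep the notation of Definition \ref{def_van}.\\

A finite-dimensional continuous representation $L$ of $\mu$ over $\Lambda$ defines a local system on $\Gm$, also denoted by $L$. By comparison with schemes, $k_*L$ is Zariski-constructible, with stalk $R\Gamma(\mu,L)=[L\xrightarrow{\sigma-1}L]$ at $0$.

\begin{definition}
For $L$ as above, put $V_L(\CF):=i^!(\CF\otimes f^*k_*L)\in D^{(b)}_{zc}(X_0)$.
\end{definition}

\begin{lemma}\label{lem_crit}
(1) $\phi_f(\CF)=0$ if and only if $V_L(\CF)=0$ for every irreducible $L$.\\
(2) $\chi(V_L(\CF)_x)=0$ for every $L$ and every classical point $x\in X_0$.
\end{lemma}

\begin{proof}
The functor $L\mapsto V_L(\CF)$ takes short exact sequences to distinguished triangles. So does its extension, by filtered colimits, to all discrete representations. Let $R=\varinjlim e_{n*}\Lambda$ be the representation on locally constant functions $\mu\to\Lambda$. The localisation triangle for $\CF\otimes f^*k_*e_{n*}\Lambda$ reads
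\[V_{e_{n*}\Lambda}(\CF)\to i^*\CF\otimes R\Gamma(\mu,e_{n*}\Lambda)\to i^*j_{n*}j_n^*\CF\to.\]
As $R\Gamma(\mu,R)=\Lambda$, the colimit of the second arrow is $i^*\CF\to\psi_f(\CF)$. Thus $V_R(\CF)\simeq\phi_f(\CF)[-1]$. Each $e_{n*}\Lambda$ is an iterated extension of irreducibles, so this gives the ``if'' part of (1).\\\\
Now tensor the exact sequence $0\to\Lambda\to R\xrightarrow{\sigma-1}R\to0$ with $L$. Since $R\otimes L\cong R^{\oplus b}$ with $b=\dim L$, we obtain a triangle
\[V_L(\CF)\to\phi_f(\CF)[-1]^{\oplus b}\to\phi_f(\CF)[-1]^{\oplus b}\to.\]
This gives the ``only if'' part. It also gives (2), because $\phi_f(\CF)_x$ has finite-dimensional total cohomology (Proposition \ref{prop_input}.1).
\end{proof}

For irreducible $L$, the object $V_L(\CF)$ takes one of two forms.\\\\
(a) If $L$ is non-trivial, then $\sigma-1$ is invertible on $L$, so $k_*L=k_!L$. With $\CA:=j^*\CF\otimes f^*L$, we get
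\[V_L(\CF)\simeq i^!j_!\CA\simeq i^*j_*\CA[-1].\]
(b) If $L=\Lambda$, the cone of $\Lambda\to k_*\Lambda$ is the skyscraper $\Lambda[-1]$ at $0$. Pulling back by $f$ gives a triangle $i_*\Lambda[-2]\xrightarrow{c}\Lambda\to f^*k_*\Lambda\to$. Applying $i^!(\CF\otimes-)$, we get
\[i^*\CF[-2]\xrightarrow{\gamma_\CF}i^!\CF\to V_\Lambda(\CF)\to,\]
where the \underline{Gysin map} $\gamma_\CF$ is adjoint to $\id_\CF\otimes c$.

\begin{proposition}\label{prop_key}
Assume $\phi_f(\CF)=0$. Then:\\
(1) $\phi_f(\DD\CF)=0$;\\
(2) $\phi_f(\CP)=0$ for every subquotient $\CP$ of every $\pH^q(\CF)$.
\end{proposition}

\begin{proof}
We may take $X$ affinoid. By Lemma \ref{lem_crit}.1, it is enough to argue with the $V_L$ for $L$ irreducible.\\\\
(1) In case (a), we have $\DD\CA\simeq j^*\DD\CF\otimes f^*L^\vee$, so $V_{L^\vee}(\DD\CF)[1]\simeq i^*j_*\DD\CA\simeq\DD(i^!j_!\CA)=0$. In case (b), let $\mathrm{ev}:\CF\otimes\DD\CF\to\omega_X$ be the evaluation. Then $\mathrm{ev}\otimes c$ is adjoint to a pairing
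\[i^*\CF\otimes i^*\DD\CF[-2]\to i^!\omega_X=\omega_{X_0}.\]
Under $i^!\CF\simeq\DD i^*\DD\CF$ and $i^!\DD\CF\simeq\DD i^*\CF$, the two maps induced by this pairing are $\gamma_\CF$ and $\gamma_{\DD\CF}$, since each of these corresponds to $\mathrm{ev}\otimes c$ by adjunction. Hence $\gamma_{\DD\CF}$ is the transpose of the isomorphism $\gamma_\CF$, and is an isomorphism by biduality on $X_0$.\\\\
(2) First, $V_L$ sends a perverse sheaf $\CP$ into ${}^pD^{[0,1]}$. Indeed, Proposition \ref{prop_input}.2 and the localisation triangles show that $i^!\CP$ and $i^*\CP[-1]$ lie in ${}^pD^{[0,1]}$. This settles case (b). It also settles case (a), where $j_!\CA$ is perverse.\\\\
Shift $\CF$ so that its lowest perverse cohomology is in degree $0$. Let $\CP\subseteq\pH^0(\CF)$, and let $\CQ:=\cone(\CP\to\CF)$, which lies in ${}^pD^{\geq0}$. As $V_L(\CF)=0$, we have
\[V_L(\CP)[1]\simeq V_L(\CQ).\]
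The left side is in ${}^pD^{\leq0}$ and the right side is in ${}^pD^{\geq0}$, so this object is perverse. At a general classical point of its support, a non-zero perverse sheaf has a non-zero stalk lying in one degree, hence of non-zero Euler characteristic. So Lemma \ref{lem_crit}.2 forces $V_L(\CP)=0$. It follows that $V_L$ kills all subquotients of $\pH^0(\CF)$, and also ${}^p\tau^{\geq1}\CF$. Induction on the perverse amplitude finishes the proof.
\end{proof}

The next statement is independent of the preceding ones.

\begin{proposition}\label{prop_const}
Assume that $f$ is smooth, $j^*\CF$ is a local system, and $\phi_f(\CF)=0$. Then $\CF$ is constant near every classical point $x\in X_0$.
\end{proposition}

\begin{proof}
We shrink $X$ around $x$ as needed. Lifting a basis of $H^*(\CF_x)$ gives a map from a finite sum of shifts of $\Lambda$ to $\CF$ which is an isomorphism at $x$. We show that its cone $\CC$ is zero. We know that $j^*\CC$ is a local system, $\phi_f(\CC)=0$ and $\CC_x=0$. Hence $\psi_f(\CC)_x=0$.\\\\
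By Proposition \ref{prop_abh}, $\CH^q(j^*\CC)\cong f^*\CM_q^{an}$ for local systems $\CM_q$ on $\Gm$. So $\psi_f(\CH^q\CC)_x\cong\psi_{\id}(\CM_q)$ is a stalk of $\CM_q$, placed in degree $0$. It therefore equals $H^q(\psi_f(\CC)_x)=0$, and we get $j^*\CC=0$. Then $i^*\CC\simeq\phi_f(\CC)[-1]=0$ as well.
\end{proof}

\section{The singular support}\label{sec_SS}

In this section, we prove Theorem \ref{thm_main}. From now on $X$ is smooth, and $\CF\in\DX$.

\begin{definition}[{\cite[Definition 8.1]{Zho25b}}]\label{def_SS}
A \underline{test function} at a classical point $(x,\xi)$ of $T^*X$ is a function $f$ defined near $x$ with $f(x)=0$ and $df(x)=\xi$. Let $\Sigma(\CF)$ be the set of $(x,\xi)$ admitting a test function with $\phi_f(\CF)_x\neq0$. The \underline{singular support} $SS(\CF)$ is the closure of $\Sigma(\CF)$ in the adic space $T^*X$.
\end{definition}

In a distinguished triangle, the singular support of each term is clearly contained in the union of those of the other two. To handle closures, we use the following.

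\begin{lemma}\label{lem_cl}
Let $q:W'\to W$ be smooth and $S\subseteq W(K)$. Then the classical points lying over $S$ are dense in $q^{-1}(\overline S)$.
\end{lemma}

\begin{proof}
Let $U$ be an open meeting $q^{-1}(\overline S)$. As $q$ is an open map, $q(U)$ contains some $s\in S$. The non-empty rigid analytic variety $U\cap q^{-1}(s)$ has a classical point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}.1]
The set $\Sigma(\CF)$ is stable under $K^\times$. By Lemma \ref{lem_cl} for the projection $\Gm\times T^*X\to T^*X$, its closure is stable under $\Gm$. This closure lies over $\supp(\CF)$. The zero function has $\phi_0(\CF)=\CF[1]$, so $(x,0)\in\Sigma(\CF)$ whenever $\CF_x\neq0$. Hence $SS(\CF)$ contains the zero section over $\supp(\CF)$.
\end{proof}

A map $h:Y\to X$ of smooth varieties gives maps $T^*Y\xleftarrow{u}Y\times_XT^*X\xrightarrow{v}T^*X$. One writes $h^\circ C=u(v^{-1}C)$ for $h$ smooth, and $h_\circ C=v(u^{-1}C)$ for $h$ proper. We use the same symbols for these operations on sets of classical points.

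\begin{proof}[Proof of Theorem \ref{thm_main}.2]
For $h$ smooth, $\phi_{fh}(h^*\CF)_y\simeq\phi_f(\CF)_{h(y)}$ gives $h^\circ\Sigma(\CF)\subseteq\Sigma(h^*\CF)$. If $h$ is \'etale, this is an equality, as $h$ is then a local isomorphism at classical points. Now take closures. These commute with $h^\circ$, because $v$ is smooth (Lemma \ref{lem_cl}) and $u$ is a closed immersion.\\\\
For $g$ proper, $\phi_f(g_*\CF)_z\simeq R\Gamma(X_z,\phi_{fg}(\CF))$. If this is non-zero, then $\phi_{fg}(\CF)$ has a non-zero stalk at a classical point of $X_z$, by Proposition \ref{prop_input}.1. So $\Sigma(g_*\CF)\subseteq g_\circ\Sigma(\CF)$, which lies in the closed set $g_\circ SS(\CF)$. Suppose $g$ is a closed immersion, and let $\zeta\in T^*_xZ$. A test function on $X$ at $(x,\zeta|_X)$ extends to one on $Z$ at $(x,\zeta)$: take any extension and correct it by a function vanishing on $X$. Thus $\Sigma(g_*\CF)=g_\circ\Sigma(\CF)$. Closures commute with $g_\circ$, because now $u$ is smooth and $v$ is a closed immersion.
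\end{proof}

\begin{proposition}\label{prop_sub}
Let $\CF'$ be either $\DD\CF$ or a subquotient of some $\pH^q(\CF)$. Then $SS(\CF')\subseteq SS(\CF)$.
\end{proposition}

\begin{proof}
Let $f$ be a test function at $(x,\xi)\notin SS(\CF)$. Shrink its domain so that $df$ avoids the closed set $SS(\CF)$. Then all classical stalks of $\phi_f(\CF)$ vanish, so $\phi_f(\CF)=0$ by Proposition \ref{prop_input}.1. Proposition \ref{prop_key} gives $\phi_f(\CF')=0$. Hence $\Sigma(\CF')\subseteq SS(\CF)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}.4 and \ref{thm_main}.5]
Proposition \ref{prop_sub} and biduality give (4). The same proposition gives ``$\supseteq$'' in (5). The inclusion ``$\subseteq$'' holds because $\CF$ is a finite iterated extension of shifts of the $\CF_\alpha$.\footnote{This is so even if the constituents are counted without multiplicity. Choose affinoids $U_\alpha$ with $\CF_\alpha|_{U_\alpha}\neq0$. Every non-zero perverse sheaf has an irreducible subquotient, obtained by intermediate extension from a smooth Zariski-open of a component of its support. So every non-zero subquotient of a $\pH^q(\CF)$ is non-zero on some $U_\alpha$, where the total length is finite.}
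\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}.3]
We have $SS(\CG)\subseteq\bigcup_qSS(\pH^q\CG)$, and $SS((\pH^q\CG)^{an})\subseteq SS(\CG^{an})$ by Proposition \ref{prop_sub}. So we may take $\CG$ perverse. Let $(x,\xi)$ be a smooth $K$-point of $C:=SS(\CG)$. In \'etale coordinates at $x$, consider the algebraic test functions $f$ at $(x,\xi)$ of degree at most $2$. As the quadratic term varies, the tangent space to the graph of $df$ runs through all Lagrangian subspaces transversal to the fibre $T^*_x\CX$. A general one is also transversal to the Lagrangian subspace $T_{(x,\xi)}C$. For such an $f$, Proposition \ref{prop_alg}.4 gives $\phi_f(\CG)_x\neq0$. Thus $\Sigma(\CG^{an})$ contains all smooth $K$-points of $C$, and these are dense in $C^{an}$.
\end{proof}

The following lemma appears as \cite[Lemma 8.13]{Zho25b}, with a different proof credited to Bhatt.

\begin{lemma}\label{lem_lisse}
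The largest open subset on which $\CF$ is a local system is Zariski-open.
\end{lemma}

\begin{proof}
We claim it is the complement of the support of the Zariski-constructible complex
\[\cone\big(\RHom(\CF,\Lambda)\otimes\CF\to\RHom(\CF,\CF)\big).\]
This cone vanishes where $\CF$ is a local system. Conversely, where it vanishes, the K\"unneth formula on stalks shows that $\id_\CF$ is \'etale locally a finite sum of composites $\CF\to\Lambda[q]\to\CF$. So each cohomology sheaf of $\CF$ is \'etale locally a direct summand of a finite constant sheaf, hence is locally constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}.6]
By (1), it is enough to show that $SS(\CF)\subseteq T^*_XX$ if and only if $\CF$ is a local system. The ``if'' part holds because a test function with $\xi\neq0$ is smooth near $x$.\\\\
Conversely, let $Z$ be the reduced complement of the open set in Lemma \ref{lem_lisse}. It is nowhere dense, as $\CF$ is Zariski-constructible. Suppose $Z\neq\varnothing$, and pick a smooth classical point $x$ of $Z$. Near $x$ there is a smooth function $f$ vanishing on $Z$. As $SS(\CF)\subseteq T^*_XX$, all classical stalks of $\phi_f(\CF)$ vanish, so $\phi_f(\CF)=0$. By Proposition \ref{prop_const}, $\CF$ is constant near $x$. This contradicts $x\in Z$.
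\end{proof}

For the last part, we need one computation on schemes.

\begin{lemma}\label{lem_model}
Let $d\geq1$, let $\CM\neq0$ be a local system in degree $0$ on $\Gm^d$ trivialised by the $N$-th power map, and let $\CG$ be its extension by zero to $\AAA^d$. Let $s$ be the sum of the coordinates. Then $\phi_s(\CG)_0\neq0$.
\end{lemma}

\begin{proof}
Let $E$ be the hyperplane $\{s=1\}$. For the function $s$, the map $j_n$ of Definition \ref{def_van} is $\Gm\times E\to\AAA^d$, $(\lambda,v)\mapsto\lambda^nv$. If $N\mid n$, then $\CG$ is equivariant for the action $(\lambda,v)\mapsto\lambda^nv$, since this action lifts to the Kummer covering. So $j_n^*\CG\simeq\Lambda\boxtimes\CG|_E$, and $j_{n*}j_n^*\CG$ is equivariant. Proposition \ref{prop_alg}.2 gives
\[(j_{n*}j_n^*\CG)_0\simeq R\Gamma(\Gm,\Lambda)\otimes R\Gamma(E,\CG).\]
The transition maps come from power maps on $\Gm$, which kill $H^1(\Gm,\Lambda)$ in the colimit. As $\CG_0=0$, we get $\phi_s(\CG)_0\simeq R\Gamma(E,\CG)$. For $J\subsetneq\{1,\dots,d\}$, the coordinates indexed by $J$ cut out an affine space in $E$, while all $d$ coordinates have no common zero on $E$. By Proposition \ref{prop_alg}.3 and inclusion-exclusion,
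\[\chi(E,\CG)=\mathrm{rk}(\CM)\sum_{J\subsetneq\{1,\dots,d\}}(-1)^{|J|}=(-1)^{d-1}\mathrm{rk}(\CM)\neq0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}.7]
We may assume that $X$, and hence $X-H$, is connected. Put $C:=\bigcup_IT^*_{H_I}X$. By Proposition \ref{prop_input}.2, the perverse cohomology sheaves of $j_!\CL$ are the $j_!\CH^q(\CL)[\dim X]$. So Proposition \ref{prop_sub} gives $SS(j_!\CL)=\bigcup_qSS(j_!\CH^q\CL)$. It also gives $SS(j_*\CL)=SS(j_!\DD\CL)$, and $SS(j_{!*}\CL)\subseteq SS(j_!\CL)$ since $j_{!*}\CL$ is, up to a shift, a perverse quotient of $j_!\CL$. It remains to show $SS(j_!\CL)=C$ for $\CL\neq0$ in degree $0$.\\\\
Let $x$ be a classical point, and $T_1,\dots,T_d$ any local equations of those $H_a$ which pass through $x$. The fibre $C_x$ is spanned by the $dT_a(x)$. By Proposition \ref{prop_abh}, $j_!\CL\cong T^*\CG^{an}$ near $x$, where $\CG$ is the extension by zero to $\AAA^d$ of a non-zero local system $\CM$ as in that proposition.\\\\
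If $f$ is a test function at $(x,\xi)$ with $\xi\notin C_x$, then $(T,f)$ is a smooth map to $\AAA^d\times\AAA^1$ near $x$. Proposition \ref{prop_alg}.1 gives $\phi_f(j_!\CL)_x=0$. Hence $SS(j_!\CL)\subseteq C$.\\\\
On the other hand, $f=T_1+\dots+T_d$ has $\phi_f(j_!\CL)_x\cong\phi_s(\CG)_0\neq0$ by Lemma \ref{lem_model} (for $d=0$, we have $f=0$ and this stalk is $\CL_x[1]\neq0$). Rescaling the $T_a$, we see that $\Sigma(j_!\CL)$ contains $\sum\lambda_a\,dT_a(x)$ for all $\lambda_a\in K^\times$. As $x$ varies, these covectors include all classical points of a dense Zariski-open subset of each $T^*_{H_I}X$. Hence $C\subseteq SS(j_!\CL)$.
\end{proof}

\end{document}
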